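\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath}

\begin{document}

\title{A Short Proof of the $5/8$ Theorem\\ for Fix-Free Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code is fix-free when none of its words begins or ends with another of its words. Yekhanin showed that every list of lengths with Kraft sum at most $5/8$ is realized by a binary fix-free code, and deduced that optimal fix-free codes have redundancy below $4-\log_2 5$. We give a short proof without case analysis. Codewords are chosen greedily, with as few ones as possible in the two end positions, and the constant $5/8$ comes from adding three inequalities.
\end{abstract}

\section{Introduction}

Consider a source with positive probabilities $p=\{p_1,\ldots,p_m\}$ and entropy $H(p)$. A binary code $C$ for this source with average length $L(C)$ has redundancy $L(C)-H(p)$. Write $R_f$ for the least redundancy attained by a fix-free code.

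The bound $R_f<2$ is due to Ahlswede, Balkenhol and Khachatrian~\cite{ABK}. Ye and Yeung~\cite{YY} gave bounds that use partial knowledge of $p$, and Yekhanin~\cite{Y} proved that $R_f<4-\log_2 5\approx 1.678$ for all sources. The purpose of this note is to simplify the proof of his result.

The difficulty lies in finding a code with prescribed lengths. Let $\mathbf{v}_n=(k_1,\ldots,k_n)$ prescribe $k_t$ codewords of length $t$, and let
$$
S(\mathbf{v}_n)=\sum_{t=1}^{n}k_t2^{-t}
$$
be its Kraft sum. It was shown in~\cite{ABK} that a fix-free code with these lengths exists when $S(\mathbf{v}_n)\le\frac12$, and conjectured that $\frac12$ can be replaced by $\frac34$. The conjecture is known for various families of lengths~\cite{HK,KZ,S}, including those with at most three distinct values~\cite{CZ,GS}. As far as we know, the best constant established for all lengths is Yekhanin's $\frac58$.

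His proof enlarges the Kraft sum to exactly $\frac58$ and treats $k_1=1$ and $k_2=2$ by separate constructions. In the remaining case it splits $\mathbf{v}_n$ into four vectors with Kraft sums $\frac14,\frac18,\frac18,\frac18$, one for each choice of first and last letter, and checks ten inequalities in four subcases. Schnettler's survey~\cite{S} also proves the theorem with codes divided into such blocks.

Here we prove the $\frac58$ theorem (Theorem~1) with a single greedy rule that applies to all lengths and fixes no quotas in advance. Instead of verifying that each step can be carried out, we show that the rule cannot stop before the Kraft sum reaches $\frac58$. The redundancy bound (Theorem~2) then follows as in~\cite{Y}.

Several ingredients are borrowed. Adding words in order of length and counting the excluded ones goes back to~\cite{ABK}. The idea of sorting words by their end letters, with two zeros first and two ones last, is Yekhanin's, and our Lemma~1 is a direct form of the estimate he obtains from his Lemma~2. The survey~\cite{S} also reports an unpublished counting proof, by K.~Tichler, of a $q$-ary version of the block construction; we have not seen it. Our contribution is the quota-free rule and its analysis. No earlier result is assumed.

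\section{Existence of Fix-Free Codes\\ with Kraft Sum at Most $5/8$}

All words are binary and nonempty, and $|w|$ is the length of $w$. As in~\cite{Y}, a word has the {\it form} $a\star b$ if its first letter is $a$ and its last letter is $b$. Its {\it rank} is then $a+b\in\{0,1,2\}$. The one-letter word $a$ has the form $a\star a$.

A word $c$ {\it blocks} $w$ if $c$ is a prefix or a suffix of $w$, where $c=w$ is allowed. A set $C$ blocks $w$ if one of its words does.

Put $S(C)=\sum_{c\in C}2^{-|c|}$. Let $P_a(C)$ be the part of this sum that comes from words beginning with $a$, and $Q_b(C)$ the part that comes from words ending with $b$.

\medskip
{\bf Lemma 1:} Let $t\ge2$, and let $C$ be a set of words of length at most $t$. If $C$ blocks every word of length $t$ and form $a\star b$, then
$$
P_a(C)+Q_b(C)\ge\tfrac12 .
$$

{\bf Proof:} Let $W$ be the set of the $2^{t-2}$ words of length $t$ and form $a\star b$. Give each $c\in C$ an allowance of $2^{t-1-|c|}$ if it begins with $a$, and a further $2^{t-1-|c|}$ if it ends with $b$. We claim that the number of words of $W$ blocked by $c$ is at most its allowance.

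If $|c|<t$, then $c$ is a prefix of $2^{t-1-|c|}$ words of $W$ when it begins with $a$, and of none otherwise; the count for suffixes is symmetric. If $|c|=t$, then $c$ blocks a word of $W$ only when it is that word, and then its allowance is $\frac12+\frac12$. This proves the claim.

All of $W$ is blocked, so the total allowance $2^{t-1}(P_a(C)+Q_b(C))$ is at least $2^{t-2}$. The lemma follows.

\medskip
{\bf Theorem 1:} Every vector $\mathbf{v}_n$ with $S(\mathbf{v}_n)\le\frac58$ is realized by a binary fix-free code.

{\bf Proof:} List the prescribed lengths as $l_1\le\cdots\le l_m$ and choose codewords by the following rule.

\begin{quote}
{\it At step $i$, among the words of length $l_i$ that are not blocked by the words already chosen, take one of least rank.}
\end{quote}

Since the lengths do not decrease, the chosen words are distinct and form a fix-free code. Suppose that some step fails because all words of the required length are blocked. Let $C$ be the code built before that step, so that $S(C)<\frac58$. Let $s_r$ be the Kraft sum of the words of rank $r$ in $C$.

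For $r=0,1,2$, consider the first step at which all words of the required length and of rank at most $r$ are blocked. It exists, because the failing step has this property. Let $C_r\subseteq C$ consist of the words chosen before it; thus $C_2=C$. By the rule, all words of $C_r$ have rank at most $r$.

The step in question is not step~1, where nothing is blocked. Its length is therefore at least $l_2$, and $l_2\ge2$ by the bound on the Kraft sum. Hence Lemma~1 applies to $C_r$ and to every form $a\star b$ with $a+b\le r$.

The set $C_0$ and the form $0\star0$ give $2S(C_0)\ge\frac12$, so
\begin{equation}\label{e0}
s_0\ge\tfrac14 .
\end{equation}
For $C_1$, add the inequalities for the forms $0\star1$ and $1\star0$. Since $P_0+P_1=Q_0+Q_1=S$, we get $2S(C_1)\ge1$, so
\begin{equation}\label{e1}
s_0+s_1\ge\tfrac12 .
\end{equation}
Finally, $C$ and the form $1\star1$ give
\begin{equation}\label{e2}
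s_1+2s_2=P_1(C)+Q_1(C)\ge\tfrac12 .
\end{equation}
The sum of (\ref{e0}), (\ref{e1}) and (\ref{e2}) is $2S(C)\ge\frac54$, which contradicts $S(C)<\frac58$. So no step fails, and the theorem is proved.

\medskip
The next two remarks are not needed for either theorem.

{\bf Remark 1:} The two separate constructions in~\cite{Y} reach the constant $\frac34$, and both results are easy to recover. If $k_1=1$, our rule starts with the word $0$. Then $s_0\ge\frac12$, and by (\ref{e2}) a failure forces $S(C)\ge\frac34$.

If $k_1=0$ and $k_2=2$, start instead with $00$ and $11$. For $t\ge3$, consider the $2^{t-2}$ words of length $t$ that neither of these blocks. Each is determined by its $t-2$ inner letters. Any other codeword $c$ blocks at most $2\cdot2^{t-1-|c|}$ of them, by the count in Lemma~1. So one of them is available as long as $S(C)-\frac12<\frac14$.

{\bf Remark 2:} Theorem~1 holds over every alphabet of even size $q$, with $q^{-t}$ in place of $2^{-t}$. Color half of the letters $0$ and the rest $1$, and define forms, ranks, $P_a$ and $Q_b$ by colors. In Lemma~1 we now have $|W|=q^t/4$, and the allowance is $q^{t-|c|}/2$ for each matching end. In Theorem~1 the only new possibility is that the step defining $C_r$ has length $1$. For $r\le1$ this means that $C_r$ contains all letters of color $0$, so $s_0\ge\frac12$ and (\ref{e0}), (\ref{e1}) hold anyway. For $r=2$ it would force $S(C)\ge1$, which is impossible.

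\section{The Redundancy Bound}

{\bf Theorem 2:} Every source $p=\{p_1,\ldots,p_m\}$ has a binary fix-free code $C$ with
$$
L(C)<H(p)+4-\log_2 5 .
$$

{\bf Proof:} Let $l_i$ be the least integer with $2^{-l_i}\le\frac58p_i$. These integers are positive and their Kraft sum is at most $\frac58$, so by Theorem~1 they are the lengths of a fix-free code $C$. Minimality gives $2^{-l_i}>\frac5{16}p_i$, that is,
$$
l_i<-\log_2p_i+4-\log_2 5 .
$$
Multiplying by $p_i$ and summing over $i$ proves the theorem.

\begin{thebibliography}{9}

\bibitem{ABK}
R.~Ahlswede, B.~Balkenhol, and L.~Khachatrian, ``Some properties of fix-free codes,'' in {\it Proc. 1st Int. Seminar on Coding Theory and Combinatorics}, Armenia, 1996.

\bibitem{YY}
C.~Ye and R.~W. Yeung, ``Some basic properties of fix-free codes,'' {\it IEEE Trans. Inf. Theory}, vol.~47, 2001.

\bibitem{Y}
S.~Yekhanin, ``Improved upper bound for the redundancy of fix-free codes,'' {\it IEEE Trans. Inf. Theory}, vol.~50, 2004; arXiv:cs/0408017.

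\bibitem{HK}
K.~Harada and K.~Kobayashi, ``A note on the fix-free code property,'' {\it IEICE Trans. Fundamentals}, vol.~E82-A, 1999.

\bibitem{KZ}
Z.~Kukorelly and K.~Zeger, ``Sufficient conditions for existence of binary fix-free codes,'' {\it IEEE Trans. Inf. Theory}, vol.~51, 2005.

\bibitem{S}
H.~Schnettler, ``On the $3/4$-conjecture for fix-free codes: A survey,'' arXiv:0709.2598, 2007.

\bibitem{CZ}
S.~Congero and K.~Zeger, ``The $3/4$ conjecture for fix-free codes with at most three distinct codeword lengths,'' {\it IEEE Trans. Inf. Theory}, vol.~69, 2023.

\bibitem{GS}
W.~Gao and Z.~Shan, ``The $3/4$ conjecture for $q$-ary fix-free codes with at most three distinct codeword lengths,'' arXiv:2609.18237, 2026.

\end{thebibliography}

\end{document}
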